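\documentclass[11pt,oneside]{amsart}
\usepackage[a4paper,hmargin=2.8cm,vmargin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\ovir}{\mathcal{O}^{\mathrm{vir}}}
\newcommand{\DB}{\underline{\Omega}^0}
\newcommand{\Sd}{\mathfrak{S}_d}
\newcommand{\eps}{\varepsilon}
\newcommand{\red}{\mathrm{red}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\triv}{\mathrm{triv}}
\newcommand{\ev}{\mathrm{ev}}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\NHilb}{NHilb}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ord}{ord}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
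\newtheorem{set}[theorem]{Setup}
\newtheorem{exmp}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{warning}[theorem]{Warning}

\title[Virtual tautological invariants in all dimensions]{A closed formula for virtual tautological invariants of Hilbert schemes of points in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We use the Du Bois complex of the isospectral Hilbert scheme to define a virtual structure sheaf on $\Hilb^d(X)$, for a smooth variety $X$ of any dimension $n\geq 2$. It is canonical, it agrees with the structure sheaf on the curvilinear locus, and its invariants are constant in families. For all $n$ and $d$ we compute its cohomology after twisting by the exterior powers of a tautological bundle $L^{[d]}$ when $n$ is odd, and of the dual bundle when $n$ is even. The answer is the product formula predicted by Wang and Zhou. In even dimension the same formula holds for the ordinary structure sheaf of every resolution of the smoothable component. The dependence on parity is real: the even-dimensional statement is false on every smooth projective variety of odd dimension at least three.
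\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

For a smooth surface $X$, the Hilbert scheme $\Hilb^d(X)$ is a smooth variety, and many of its tautological invariants can be summed over $d$ in closed form. In $K$-theory the main tool is the derived McKay correspondence of Bridgeland--King--Reid and Haiman \cite{BKR,Haiman}. With it, Scala \cite{Scala} and Krug \cite{Krug} determined the cohomology of the exterior powers of a tautological bundle $L^{[d]}$ and of its dual.

None of this geometry survives in dimension $n\geq3$. For large $d$ the Hilbert scheme has components of excess dimension \cite{Iarrobino}, and in high dimension its singularities are essentially arbitrary \cite{Jelisiejew}. One may still ask for a substitute for the structure sheaf whose invariants can be computed for all $d$ at once. In this paper we give one in every dimension.

\subsection*{Virtual classes.}
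On threefolds and Calabi--Yau fourfolds, Donaldson--Thomas theory provides such substitutes and leads to product formulas \cite{MNOP,OhThomas,KoolRennemo}. Those constructions use Serre duality in dimensions three and four. B\'erczi and Minddal \cite{BM} recently obtained a virtual class for every $n$, by cutting the nested Hilbert scheme of $\A^n$ out of a smooth moduli space of non-associative algebras, and they evaluate its integrals by localization and iterated residues. A count of the ranks in \cite{BM} shows that on $\Hilb^d(\A^n)$ their class has dimension
\[nd-\tfrac12\, d(d-1)(d-2)^2 .\]
For fixed $n$ this soon becomes negative, and for $d\geq 3$ the obstruction theory is nontrivial even at a configuration of distinct points. We look instead for a theory that is the classical one on the locus of distinct points.

\subsection*{The Wang--Zhou conjecture.}
There is a precise prediction for what such a theory should give. Write $\Lambda_tE=\sum_k t^k\Lambda^kE$. Wang and Zhou \cite{WZ} conjectured, in the form stated in \cite[Conjecture 1.1]{Hu}, that for line bundles $K,L$ on a smooth projective variety $X$ of dimension at least two,
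\begin{equation}\label{eq:WZ}
\sum_{d\geq0}Q^d\,\chi\big(\Lambda_{-v}K^{[d]},\Lambda_{-u}L^{[d]}\big)
=\frac{(1-uQ)^{\chi(L)}\,(1-vQ)^{\chi(K^{-1})}}{(1-Q)^{\chi(\oo_X)}\,(1-uvQ)^{\chi(K^{-1}\otimes L)}} .
\end{equation}
This is a theorem for surfaces \cite{WZ,Krug}. In higher dimension it has been verified for small $d$, notably by Hu for $d\leq 6$ on threefolds \cite{Hu,HuIE}, through explicit computation of the singularities. We prove a virtual form of \eqref{eq:WZ} for all $d$: the specialization $u=0$ when $n$ is even, and the specialization $v=0$ when $n$ is odd.

\subsection*{A virtual structure sheaf from Hodge theory.}
The Du Bois complex $\DB$ replaces the structure sheaf in the Hodge theory of a singular variety. It obeys the projective bundle formula even when the dimension of the fibres jumps. We can therefore add points one at a time without knowing anything about the components that appear.

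To include tautological bundles, we work on the universal hypersurface $Y\to B$ of a linear system on $X$. Its relative Hilbert scheme is cut out by a section of $L^{[d]}$, so a single Koszul complex contains all the exterior powers. The problem then becomes a question about poles of canonical forms on the $d$-fold fibre power of $Y$. Permutations act on a local generator of these forms by the character $\sgn^{n-1}$. A form of character $\sgn^n$ therefore has an alternating coefficient, and an alternating function vanishes enough to cancel every pole. This is why the definition and the result depend on the parity of $n$.

\subsection*{Relation to earlier work.}
The $K$-theory class of $\DB$ is the constant term of the motivic Chern class of Brasselet--Sch\"urmann--Yokura \cite{BSY}. Cappell, Maxim, Ohmoto, Sch\"urmann and Yokura \cite{CMOSY} pushed such classes forward along the Hilbert--Chow morphism in every dimension. Their formula has no tautological insertions and is expressed through the genera of the punctual Hilbert schemes.

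Several of our tools are classical. The description of one-step nested Hilbert schemes as projectivizations is standard for surfaces \cite{EGL}. The passage from a subbundle of a trivial bundle to the cohomology of exterior powers is Kempf's collapsing method \cite{Kempf}, used in the reverse direction. The estimate along the small diagonal in Section~\ref{sec:parity} follows Scala's estimate for surfaces \cite[Proposition 2.10]{ScalaIso}. The comparison made there between an incidence variety and an ideal of maximal minors is close to that of Bath--Musta\c{t}\u{a} \cite{BathMustata}.

\subsection*{Outline of the paper.}
Section~\ref{sec:results} states the results, and Section~\ref{sec:prelim} collects what we need about the Du Bois complex. In Section~\ref{sec:construction} we study the Hilbert--Chow morphism and establish the basic properties of the virtual structure sheaf. Section~\ref{sec:formula} proves the closed formula. Section~\ref{sec:parity} shows that the parity condition cannot be dropped.

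\section{The results}\label{sec:results}

We work over $\C$. Let $X$ be a smooth connected quasi-projective variety of dimension $n\geq2$. We write $X^{(d)}=X^d/\Sd$, with quotient map and Hilbert--Chow morphism
\[q:X^d\to X^{(d)},\qquad \pi:\Hilb^d(X)\to X^{(d)} .\]
For a line bundle $L$ on $X$, the tautological bundle $L^{[d]}$ has fibre $H^0(Z,L)$ at $Z$. Its counterpart on $X^d$ is the $\Sd$-equivariant bundle
\[C_L=\textstyle\bigoplus_{i=1}^d \mathrm{pr}_i^*L .\]
We write $L_{(d)}$ for the descent of $L^{\boxtimes d}$ to $X^{(d)}$, and we omit pullbacks of vector bundles from the notation. For a character $\eps$ of $\Sd$, a superscript $\eps$ denotes the $\eps$-isotypic summand, and $q_*^\eps=(q_*-)^\eps$.

\subsection*{The virtual structure sheaf.}
The isospectral Hilbert scheme is
\[I_d=\big(\Hilb^d(X)\times_{X^{(d)}}X^d\big)_\red ,\]
with projections $\rho:I_d\to\Hilb^d(X)$ and $\sigma:I_d\to X^d$. All components are included.

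\begin{defi}\label{def:ovir}
The virtual structure sheaf of $\Hilb^d(X)$ is the bounded complex with coherent cohomology
\[\ovir=\begin{cases}
(\rho_*\DB_{I_d})^{\triv} & \text{if $n$ is even},\\[2pt]
(\rho_*\DB_{I_d})^{\sgn}\otimes(\det\oo_X^{[d]})^{-1} & \text{if $n$ is odd}.
\end{cases}\]
\end{defi}

For even $n$ this is just $\DB_{\Hilb^d(X)}$, so it equals the structure sheaf wherever the Hilbert scheme is smooth. For every $n$ it equals the structure sheaf on the curvilinear locus, and the numbers $\chi(\ovir\otimes\mathcal F)$ are deformation invariant (Proposition~\ref{prop:properties}).

Our first theorem holds for nested Hilbert schemes of arbitrarily singular schemes. For positive integers $\underline d=(d_0,\dots,d_r)$, let $\NHilb^{\underline d}(Y)$ parametrize chains of finite subschemes of $Y$ of lengths $d_0,\ d_0+d_1,\ \dots,\ d_0+\dots+d_r$.

\begin{theorem}\label{thm:HC}
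Let $Y$ be a quasi-projective scheme without isolated points. Let
\[\pi:\NHilb^{\underline d}(Y)\to Y^{(\underline d)}:=Y^{(d_0)}\times\dots\times Y^{(d_r)}\]
be the Hilbert--Chow morphism. Then $\DB_{Y^{(\underline d)}}\to R\pi_*\DB_{\NHilb^{\underline d}(Y)}$ is an isomorphism. If $Y$ is smooth, both sides equal $\oo_{Y^{(\underline d)}}$.
\end{theorem}

\subsection*{The closed formula.}
The following is the main result. Exterior and symmetric powers of cohomology groups are taken in the graded sense.

\begin{theorem}\label{thm:main}
Let $L,M$ be line bundles on $X$, and let $0\leq k\leq d$.
\begin{enumerate}
\item If $n$ is even, then $R\pi_*\big(\ovir\otimes\Lambda^k(L^{[d]})^\vee\big)\cong q_*^{\triv}\Lambda^kC_L^\vee$, and
\[H^*\big(\Hilb^d(X),\ovir\otimes\Lambda^k(L^{[d]})^\vee\otimes M_{(d)}\big)\cong\Lambda^kH^*(L^{-1}\otimes M)\otimes\Sym^{d-k}H^*(M).\]
\item If $n$ is odd, then $R\pi_*\big(\ovir\otimes\Lambda^kL^{[d]}\big)\cong q_*^{\triv}\Lambda^kC_L$, and
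\[H^*\big(\Hilb^d(X),\ovir\otimes\Lambda^kL^{[d]}\otimes M_{(d)}\big)\cong\Lambda^kH^*(L\otimes M)\otimes\Sym^{d-k}H^*(M).\]
\end{enumerate}
In particular, if $X$ is projective, then
\begin{align}
\sum_{d\geq0}Q^d\,\chi\big(\ovir\otimes\Lambda_{-v}(L^{[d]})^\vee\big)&=\frac{(1-vQ)^{\chi(L^{-1})}}{(1-Q)^{\chi(\oo_X)}}&&\text{for even $n$},\label{eq:even}\\
\sum_{d\geq0}Q^d\,\chi\big(\ovir\otimes\Lambda_{-u}L^{[d]}\big)&=\frac{(1-uQ)^{\chi(L)}}{(1-Q)^{\chi(\oo_X)}}&&\text{for odd $n$}.\label{eq:odd}
\end{align}
\end{theorem}

In even dimension the proof also gives statements that involve no virtual objects.

\begin{theorem}\label{thm:classical}
Let $n$ be even, and put $\mathsf W=\Lambda^kH^*(L^{-1}\otimes M)\otimes\Sym^{d-k}H^*(M)$.
\begin{enumerate}
\item For every resolution $\widetilde H$ of the smoothable component of $\Hilb^d(X)$,
\[H^*\big(\widetilde H,\Lambda^k(L^{[d]})^\vee\otimes M_{(d)}\big)\cong \mathsf W .\]
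\item The space $\mathsf W$ is a direct summand of $H^*\big(\Hilb^d(X)_\red,\Lambda^k(L^{[d]})^\vee\otimes M_{(d)}\big)$. It is the whole space if $\Hilb^d(X)_\red$ has Du Bois singularities.
\end{enumerate}
\end{theorem}

\subsection*{The role of parity.}
One might hope that \eqref{eq:even} holds for the Du Bois complex of the Hilbert scheme in every dimension. It does not. Let $m_n(d)$ be the smallest possible sum of the degrees of $d$ distinct monomials in $n$ variables. Since $m_n(d)/d\to\infty$, we may set
\[\delta_n=\min\{d \mid m_n(d)>n(d-1)\}.\]
For example, $\delta_3=33$.

\begin{theorem}\label{thm:parity}
Let $X$ be projective of odd dimension $n\geq3$, and let $L$ be a sufficiently high power of an ample line bundle. Then
\[\sum_{d\geq0}Q^d\,\chi\big(\DB_{\Hilb^d(X)}\otimes\Lambda_{-v}(L^{[d]})^\vee\big)\not\equiv\frac{(1-vQ)^{\chi(L^{-1})}}{(1-Q)^{\chi(\oo_X)}}\pmod{Q^{\delta_n+1}}.\]
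\end{theorem}

\begin{warning}
We do not decide \eqref{eq:WZ} for the ordinary structure sheaf of $\Hilb^d(X)$, and we do not treat its terms involving both $u$ and $v$. The complex $\ovir$ is not defined by an obstruction theory, and we claim no comparison with the Donaldson--Thomas classes or with the class of \cite{BM}.
\end{warning}

\section{Preliminaries}\label{sec:prelim}

\subsection{The Du Bois complex}
A variety is a reduced separated scheme of finite type over $\C$, possibly reducible. Its Du Bois complex is $\DB_Z=Ra_*\oo_{Z_\bullet}$, where $a:Z_\bullet\to Z$ is a hyperresolution \cite{DuBois}. It is bounded with coherent cohomology. For a non-reduced scheme we put $\DB_Z=\DB_{Z_\red}$.

The description by $h$-sheaves \cite{HuberJorder} gives a functorial model of this complex. Thus a morphism $f:Z'\to Z$ induces a map $\DB_Z\to Rf_*\DB_{Z'}$, and a finite group acting on $Z$ makes $\DB_Z$ equivariant. For a closed subset $\Sigma\subset Z$ we define $\DB_{Z,\Sigma}$ by the triangle
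\[\DB_{Z,\Sigma}\to\DB_Z\to\DB_\Sigma\xrightarrow{+1}.\]
We use the following standard facts \cite{DuBois,HuberJorder}.
\begin{enumerate}
\item[(D1)] There is a natural map $\oo_Z\to\DB_Z$. It is an isomorphism if $Z$ is smooth. One says that $Z$ has Du Bois singularities when it is an isomorphism.
\item[(D2)] If $f:Z'\to Z$ is a proper morphism of varieties which is an isomorphism over $Z\setminus\Sigma$, then $\DB_{Z,\Sigma}\cong Rf_*\DB_{Z',f^{-1}(\Sigma)}$.
\item[(D3)] If $f:Z'\to Z$ is smooth, then $f^*\DB_Z\cong\DB_{Z'}$.
\item[(D4)] If $f:Z\to Z/G$ is the quotient of a quasi-projective variety by a finite group, then $\DB_{Z/G}\cong(f_*\DB_Z)^G$.
\end{enumerate}
We also need the injectivity theorem of Kov\'acs and Schwede, in the following form.

\begin{prop}[{\cite[Theorem 3.3 and its corollaries]{KS}, \cite[Theorem 3.8]{KSS}}]\label{prop:KS}
Let $Z$ be an irreducible Cohen--Macaulay variety of dimension $m$. The Grothendieck dual of $\oo_Z\to\DB_Z$ has the form $\omega'_Z[m]\to\omega_Z[m]$ for a subsheaf $\omega'_Z\subset\omega_Z$. If $Z$ is normal and Gorenstein, the support of $\omega_Z/\omega'_Z$ is the locus where $Z$ is not log canonical.
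\end{prop}

Let $\mu:\widetilde Z\to Z$ be a resolution of such a variety. By Grauert--Riemenschneider vanishing, the dual of $\oo_Z\to R\mu_*\oo_{\widetilde Z}$ is the inclusion $\mu_*\omega_{\widetilde Z}\subset\omega_Z$, shifted by $m$. Since $\oo_Z\to R\mu_*\oo_{\widetilde Z}$ factors through $\DB_Z$, we have
\begin{equation}\label{eq:sandwich}
\mu_*\omega_{\widetilde Z}\subset\omega'_Z\subset\omega_Z .
\end{equation}

\subsection{Acyclic morphisms}

\begin{defi}
A proper morphism $p:P\to S$ is \emph{acyclic} if $\DB_S\to Rp_*\DB_P$ is an isomorphism.
\end{defi}

If $g$ is acyclic, then a proper morphism $p$ is acyclic if and only if $p\circ g$ is.

\begin{lemma}\label{lem:piecewise}
Let $p:P\to S$ be a proper morphism of varieties. Suppose that every nonempty closed subvariety of $S$ has a nonempty open subset $U$ such that $p^{-1}(U)_\red\cong U\times\PP^j$ over $U$ for some $j\geq0$. Then $p$ is acyclic.
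\end{lemma}

\begin{proof}
We use Noetherian induction. Choose such an open subset $U$ of $S$ itself, and let $\Sigma$ be its complement. By induction $p^{-1}(\Sigma)\to\Sigma$ is acyclic. It remains to show that $\DB_{S,\Sigma}\to Rp_*\DB_{P,p^{-1}(\Sigma)}$ is an isomorphism.

Let $P'\subset P\times_S(S\times\PP^j)$ be the closure of the graph of the given isomorphism. Its two projections are proper, and they are isomorphisms over $U$. Applying (D2) to both, we may replace $P$ by $S\times\PP^j$. The claim then follows from (D3) and $R\Gamma(\PP^j,\oo)=\C$.
\end{proof}

\begin{exmp}\label{ex:acyclic}
The lemma applies in two cases that we need.
\begin{enumerate}
\item A proper bijective morphism of varieties is acyclic. In characteristic zero it is an isomorphism over a dense open subset, and the same holds over every closed subvariety.
\item Let $\mathcal G$ be a coherent sheaf on $S$ all of whose fibres are nonzero. Then the projection from $\PP(\mathcal G)=(\operatorname{Proj}\Sym\mathcal G)_\red$ to $S$ is acyclic. Indeed, the restriction of $\mathcal G$ to any closed subvariety is generically free of positive rank.
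\end{enumerate}
\end{exmp}

\section{Construction of the virtual structure sheaf}\label{sec:construction}

\subsection{Isospectral nested Hilbert schemes}
We need a relative and nested version of $I_d$. We write $[Z]$ for the zero-cycle of a finite scheme $Z$.

\begin{set}\label{set:relative}
Let $T$ be a quasi-projective variety, and let $Y\subset X\times T$ be a closed subscheme such that no fibre $Y_t$ has an isolated point. We do not assume flatness, and fibres may be empty. Let $Y^d_T$ be the $d$-fold fibre power.

For a subset $S\subset\{1,\dots,d\}$ containing $d$, let $I_S(Y/T)$ be the closed subvariety of $Y^d_T\times\prod_{s\in S}\Hilb^s(X)$ consisting of the tuples
\[\big(t,\ x_1,\dots,x_d,\ (Z_s)_{s\in S}\big)\]
for which the $Z_s$ are nested subschemes of $Y_t$ with $[Z_s]=x_1+\dots+x_s$. It is proper over $Y^d_T$, because the Hilbert--Chow morphism is proper. Note that $I_d=I_{\{d\}}(X/\mathrm{pt})$.
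\end{set}

\subsection{Acyclicity of the Hilbert--Chow morphism}
We first fill in the missing members of the chain, and then remove the members one at a time from the top.

\begin{prop}\label{prop:acyclic}
In Setup~\ref{set:relative}, the projection $I_S(Y/T)\to Y^d_T$ is acyclic.
\end{prop}

\begin{proof}
We abbreviate $I_S=I_S(Y/T)$.

\medskip\noindent\textbf{Step 1: Filling in the chain.}
Suppose that $s\in S$, $s\geq2$ and $s-1\notin S$. Let $s'$ be the largest element of $S\cup\{0\}$ below $s$, and put $Z_0=\varnothing$. The sheaf $\mathcal K=\ker(\oo_{Z_s}\to\oo_{Z_{s'}})$ on $I_S\times X$ is finite and flat over $I_S$. Its $\oo_{I_S}$-dual is again a coherent sheaf on $I_S\times X$. Let $\mathcal G$ be the pullback of this dual along the section $x_s:I_S\to I_S\times X$.

The fibre of $\mathcal G$ at a closed point is dual to the socle at $x_s$ of the corresponding fibre of $\mathcal K$. That module has cycle $x_{s'+1}+\dots+x_s$, so the socle is nonzero. Hence $\PP(\mathcal G)\to I_S$ is acyclic.

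On $\PP(\mathcal G)$, the universal line in the socle is an ideal of $\oo_{Z_s}$ with flat quotient. It defines a family $Z_{s-1}$ between $Z_{s'}$ and $Z_s$, and so a proper morphism $\PP(\mathcal G)\to I_{S\cup\{s-1\}}$. This morphism is bijective, since the ideal in $Z_s$ of any possible $Z_{s-1}$ is such a line. By Example~\ref{ex:acyclic}, $I_{S\cup\{s-1\}}\to I_S$ is acyclic. Repeating this step, we reduce to $S=\{1,\dots,d\}$.

\medskip\noindent\textbf{Step 2: Removing the largest member.}
Let $F_j$ be the variety of tuples $(t,x_1,\dots,x_d,Z_1\subset\dots\subset Z_j)$ satisfying the same conditions. Thus $F_0=(Y^d_T)_\red$ and $F_d=I_{\{1,\dots,d\}}$.

Let $\mathcal I$ be the ideal of $Z_{j-1}$ in $Y\times_TF_{j-1}$. Its formation commutes with base change, because $Z_{j-1}$ is flat over $F_{j-1}$. Let $\mathcal G$ be the pullback of $\mathcal I$ along the section $x_j$. The fibres of $\mathcal G$ are the spaces $\mathcal I_{Z_{j-1}/Y_t}\otimes\C(x_j)$. They are nonzero by Nakayama's lemma, since $Y_t$ has positive dimension at $x_j$.

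On $\PP(\mathcal G)$, the kernel of $\mathcal I\to x_{j*}\oo(1)$ defines a flat family $Z_j$. This gives a proper bijective morphism $\PP(\mathcal G)\to F_j$. So each $F_j\to F_{j-1}$ is acyclic, and so is their composite.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:HC}]
Embed $Y$ as a closed subscheme of a smooth quasi-projective variety. Take $T=\mathrm{pt}$, let $d=d_0+\dots+d_r$, and let $S$ be the set of partial sums of $\underline d$. The group $G=\mathfrak S_{d_0}\times\dots\times\mathfrak S_{d_r}$ acts on $I_S$ by permuting the $x_i$. The morphism $I_S/G\to\NHilb^{\underline d}(Y)_\red$ is finite and bijective. By (D4) and Example~\ref{ex:acyclic},
\begin{equation}\label{eq:invariants}
\DB_{\NHilb^{\underline d}(Y)}\cong(\rho_*\DB_{I_S})^G ,
\end{equation}
where $\rho$ forgets the $x_i$. Now push the isomorphism of Proposition~\ref{prop:acyclic} forward to $Y^{(\underline d)}=Y^d/G$ and take invariants. The last assertion follows from (D1) and (D4).
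\end{proof}

\subsection{Basic properties}
Since $I_d$ is reduced, each section $x_i$ lies in the universal subscheme over $I_d$. Restriction to these sections gives an equivariant map
\[\ev:L^{[d]}\to C_L\]
of vector bundles on $I_d$. It is an isomorphism where the $x_i$ are distinct. For $L=\oo_X$, write $e_1,\dots,e_d$ for the standard basis of $C_L$. For functions $g_1,\dots,g_d$ on $X$ we then have
\begin{equation}\label{eq:det}
(\det\ev)(g_1\wedge\dots\wedge g_d)=\det\big(g_a(x_i)\big)_{a,i}\; e_1\wedge\dots\wedge e_d .
\end{equation}
In particular, $\det\ev$ induces a map $\det\oo_X^{[d]}\to(\rho_*\oo_{I_d})^{\sgn}$. Together with (D1), this gives a natural map $\oo_{\Hilb^d(X)}\to\ovir$ for either parity of $n$.

\begin{prop}\label{prop:properties}
The virtual structure sheaf has the following properties.
\begin{enumerate}
\item If $n$ is even, then $\ovir\cong\DB_{\Hilb^d(X)}$.
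\item The map $\oo_{\Hilb^d(X)}\to\ovir$ is an isomorphism on the open set of curvilinear subschemes, that is, those of embedding dimension at most one at every point.
\item Let $\mathcal X\to T$ be a smooth projective family of connected $n$-folds over a smooth connected base, and let $\mathcal F$ be a perfect complex on $\Hilb^d(\mathcal X/T)$. Then $\chi(\Hilb^d(\mathcal X_t),\ovir\otimes\mathcal F_t)$ is independent of $t$.
\end{enumerate}
\end{prop}

\begin{proof}
Part (1) is a case of \eqref{eq:invariants}.

For the other parts we use a local model. Given $Z\subset X$, choose an \'etale map from a neighbourhood of $Z$ to $\A^n$ which embeds $Z$. Taking images defines an \'etale map from a neighbourhood of $Z$ in $\Hilb^d(X)$ to $\Hilb^d(\A^n)$, and the universal families correspond under it. The variety $I_d$ is a closed subvariety of the $d$-th fibre power of the universal family, defined by a condition on cycles. So it is pulled back from its analogue for $\A^n$.

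If $Z$ is curvilinear, we can arrange that the first coordinate $z$ embeds $Z$ in $\A^1$. On the open subset of $\Hilb^d(\A^n)$ where $z$ is an embedding, $\rho$ is the quotient map
\[\A^d\times\A^{(n-1)d}\to(\A^d/\Sd)\times\A^{(n-1)d}.\]
Both spaces are smooth. By \eqref{eq:det}, the generator $1\wedge z\wedge\dots\wedge z^{d-1}$ maps to the Vandermonde determinant, which freely generates the alternating functions over the symmetric ones. This proves (2).

The same local model shows that the relative isospectral Hilbert scheme $\mathcal I_d$ of $\mathcal X/T$ is locally \'etale over $I_d(\A^n)\times T$. Hence $\mathcal I_d$ is flat over $T$ with fibres $I_d(\mathcal X_t)$, and by (D3) the derived restriction of $\DB_{\mathcal I_d}$ to a fibre is the Du Bois complex of that fibre. The complexes $R\Gamma(\ovir\otimes\mathcal F_t)$ are therefore the derived fibres of one bounded coherent complex on $T$. This complex is perfect because $T$ is smooth, and (3) follows.
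\end{proof}

\section{The closed formula}\label{sec:formula}

We treat the whole Hilbert scheme and a resolution of its smoothable component in parallel.

\begin{set}\label{set:model}
Let $W$ be a smooth irreducible $\Sd$-variety with an equivariant proper morphism $W\to I_d$, such that the composite $\tau:W\to X^d$ is birational. An equivariant resolution of the closure of the locus of distinct points is an example. Let $I$ be either $I_d$ or $W$, and write $\sigma:I\to X^d$ for the projection. The maps $\Lambda^k\ev^\vee$ and $\oo_I\to\DB_I$ induce equivariant maps
\[\alpha_k:\Lambda^kC_L^\vee\longrightarrow R\sigma_*\big(\DB_I\otimes\Lambda^k(L^{[d]})^\vee\big),\qquad 0\leq k\leq d .\]
\end{set}

Our aim is to show that $q_*^\eps\alpha_k$ is an isomorphism for $\eps=\sgn^n$.

\subsection{Reducing to the universal hypersurface}

\begin{set}\label{set:B}
Let $B\subset H^0(X,L)$ be a subspace of finite dimension $b$ which surjects onto $H^0(Z,L)$ for every subscheme $Z$ of length at most $d$. We regard $B$ as an affine space. Let $Y\subset X\times B$ be the zero scheme of the universal section, and put $Y_d=Y^d_B$. Then $Y_d\subset X^d\times B$ is the zero scheme of the section
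\[s=\big(f(x_1),\dots,f(x_d)\big)\]
of $C_L$. Similarly, let $Y_I\subset I\times B$ be the zero scheme of the section $\tilde s=f|_Z$ of $L^{[d]}$. It is the total space of the vector bundle $\ker(B\otimes\oo_I\to L^{[d]})$. Since $\ev(\tilde s)=s$, the map $\sigma\times\mathrm{id}_B$ restricts to a proper morphism $\mu:Y_I\to Y_d$. We continue to write $q$ for $q\times\mathrm{id}_B$.
\end{set}

\begin{lemma}\label{lem:lci}
The scheme $Y_d$ is an integral local complete intersection of codimension $d$ in $X^d\times B$. It is normal if $n\geq3$. The morphism $\mu:Y_W\to Y_d$ is a resolution.
\end{lemma}

\begin{proof}
Over the locus in $X^d$ where the $x_i$ take exactly $\ell$ values, the fibres of $Y_d$ are linear subspaces of codimension $\ell$ in $B$. This part of $Y_d$ has dimension $(n-1)\ell+b$. On the other hand, every component of $Y_d$ has dimension at least $nd+b-d$. Since $n\geq2$, the part with $\ell=d$ is dense. It is smooth and irreducible, and its complement has codimension at least $n-1$. So $Y_d$ is a generically reduced, irreducible local complete intersection, and hence integral. Normality for $n\geq 3$ follows from Serre's criterion.

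Finally, $Y_W$ is smooth and irreducible, and $\mu$ is an isomorphism over the open set where the points are distinct and $\tau$ is an isomorphism.
\end{proof}

Consider the natural map of complexes on $X^d\times B$,
\[\beta:\oo_{Y_d}\longrightarrow R\mu_*\DB_{Y_I}.\]

\begin{lemma}\label{lem:koszul}
The map $\beta$ is represented by a map of $\Sd$-equivariant complexes of graded $\oo_{X^d}\otimes\Sym B^\vee$-modules. Its derived restriction to $X^d\times\{0\}$ is $\bigoplus_k\alpha_k[k]$, with $\alpha_k$ in weight $k$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:lci}, the Koszul complex $K(s)$, with terms $\Lambda^kC_L^\vee$, resolves $\oo_{Y_d}$. The Koszul complex $K(\tilde s)$, with terms $\Lambda^k(L^{[d]})^\vee$, resolves $\oo_{Y_I}$, since $Y_I$ is a subbundle of $I\times B$. Applying (D3) to $Y_I\to I$ gives
\[\DB_{Y_I}\cong\mathrm{pr}_I^*\DB_I\otimes K(\tilde s)\qquad\text{on }I\times B .\]
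Because $\ev(\tilde s)=s$, the maps $\Lambda^k\ev^\vee$ form a chain map $(\sigma\times\mathrm{id})^*K(s)\to K(\tilde s)$. It is the identity in degree zero, so it lifts the pullback of functions along $\mu$. Hence $\beta$ is the induced map
\[K(s)\longrightarrow R(\sigma\times\mathrm{id})_*\big(\mathrm{pr}_I^*\DB_I\otimes K(\tilde s)\big).\]
This map is graded if $B^\vee$ has weight one and the $k$-th Koszul terms are generated in weight $k$.

Both $I\times B$ and $X^d\times B$ are flat over $B$, so derived restriction to $0\in B$ commutes with the pushforward. At $0$ the sections $s$ and $\tilde s$ vanish. Both Koszul differentials become zero, and what remains is $\bigoplus_k\alpha_k[k]$.
\end{proof}

\begin{lemma}\label{lem:dual}
Up to a shift, the Grothendieck dual of $\beta$ is the inclusion $\omega'_{Y_d}\subset\omega_{Y_d}$ if $I=I_d$, and the inclusion $\mu_*\omega_{Y_W}\subset\omega_{Y_d}$ if $I=W$.
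\end{lemma}

\begin{proof}
For $I=W$ this is Grauert--Riemenschneider vanishing. For $I=I_d$, note that every fibre of $Y\to B$ is empty, a hypersurface, or all of $X$. Since $n\geq2$, we are in Setup~\ref{set:relative}, and $Y_{I_d}=I_{\{d\}}(Y/B)$. Proposition~\ref{prop:acyclic} identifies $\beta$ with $\oo_{Y_d}\to\DB_{Y_d}$. We conclude by Lemma~\ref{lem:lci} and Proposition~\ref{prop:KS}.
\end{proof}

\subsection{Extension of canonical forms}
The next proposition is where the parity of $n$ enters. Canonical sheaves carry their natural $\Sd$-action, given by pullback of forms.

\begin{prop}\label{prop:forms}
In Setup~\ref{set:B}, let $\eps=\sgn^n$. Then $q_*^\eps\mu_*\omega_{Y_W}=q_*^\eps\omega_{Y_d}$.
\end{prop}

\begin{proof}
The statement is local on $X^{(d)}$. Every finite subset of $X$ lies in an affine open set on which $L$ and $\omega_X$ are trivial. So we may assume that $X$ is affine, that $L=\oo_X$, and that $\omega_X$ is generated by a form $\nu$. Put
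\[\Theta=\mathrm{pr}_1^*\nu\wedge\dots\wedge\mathrm{pr}_d^*\nu\wedge\nu_B ,\]
where $\nu_B$ is a constant volume form on $B$. Adjunction for the sections $s$ and $\tilde s$ gives equivariant isomorphisms
\begin{equation}\label{eq:adjunction}
\omega_{Y_d}\cong(\omega_{X^d\times B}\otimes\det C_L)|_{Y_d},\qquad
\omega_{Y_W}\cong(\omega_{W\times B}\otimes\det L^{[d]})|_{Y_W}.
\end{equation}
On the dense open set where $\tau$ and $\ev$ are isomorphisms, these two are identified by $\tau^*$ and $\det\ev$, because $\ev(\tilde s)=s$.

The sheaf $\omega_{Y_d}$ is freely generated by
\begin{equation}\label{eq:theta}
\theta=\Theta\otimes e_1\wedge\dots\wedge e_d .
\end{equation}
A transposition multiplies $\Theta$ by $(-1)^n$ and $e_1\wedge\dots\wedge e_d$ by $-1$. So $\theta$ has character $\sgn^{n-1}$, and the sections of character $\eps$ are the forms $h\theta$ with $h\in\oo(Y_d)$ alternating.

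By averaging, such an $h$ lifts to an alternating element of $\oo(X)^{\otimes d}\otimes\oo(B)$. It is therefore an $\oo(B)$-linear combination of determinants $\det(g_a(x_i))$ with $g_a\in\oo(X)$. By \eqref{eq:det}, the form $\det(g_a(x_i))\,\theta$ agrees on a dense open set with
\[\tau^*\Theta\otimes(g_1\wedge\dots\wedge g_d).\]
Here $\tau^*\Theta$ is a regular form on $W\times B$, and $g_1\wedge\dots\wedge g_d$ is a regular section of $\det L^{[d]}$. By \eqref{eq:adjunction}, their product is a regular section of $\omega_{Y_W}$.
\end{proof}

\begin{corollary}\label{cor:alpha}
In Setup~\ref{set:model}, let $\eps=\sgn^n$. For every line bundle $L$ and every $k$, the map $q_*^\eps\alpha_k$ is an isomorphism.
\end{corollary}

\begin{proof}
The map $\alpha_k$ is globally defined, and the claim is local on $X^{(d)}$. So we may assume that $X$ is a closed subvariety of an affine space and that $L=\oo_X$. The restrictions of the polynomials of degree less than $d$ then form a space $B$ as in Setup~\ref{set:B}.

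By Proposition~\ref{prop:forms} and \eqref{eq:sandwich},
\[q_*^\eps\mu_*\omega_{Y_W}=q_*^\eps\omega'_{Y_d}=q_*^\eps\omega_{Y_d}.\]
Grothendieck duality commutes with $q_*$. It also commutes with taking the $\eps$-summand, since $\eps$ is self-dual. By Lemma~\ref{lem:dual}, the dual of $q_*^\eps\beta$ is an isomorphism for both choices of $I$. Hence $q_*^\eps\beta$ is an isomorphism. Restricting to $0\in B$ and applying Lemma~\ref{lem:koszul}, we find that $\bigoplus_kq_*^\eps\alpha_k[k]$ is an isomorphism, and so is each summand.
\end{proof}

\subsection{Proofs of the formulas}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $I=I_d$ and $\eps=\sgn^n$. Since $q\circ\sigma=\pi\circ\rho$, Corollary~\ref{cor:alpha} and the projection formula give
\begin{equation}\label{eq:uniform}
R\pi_*\big((\rho_*\DB_{I_d})^\eps\otimes\Lambda^j(L^{[d]})^\vee\big)\cong q_*^\eps\Lambda^jC_L^\vee,\qquad 0\leq j\leq d .
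\end{equation}
For even $n$ this is the first assertion of (1).

For odd $n$ we use $\det L^{[d]}\cong\det\oo_X^{[d]}\otimes L_{(d)}$. This identity is needed only on the reduced Hilbert scheme. It holds there because multiplication by a unit $g$ on $H^0(\oo_Z)$ has determinant $\prod_i g(x_i)$, so that the two sides have the same transition functions. Therefore
\[\ovir\otimes\Lambda^kL^{[d]}\cong(\rho_*\DB_{I_d})^{\sgn}\otimes\Lambda^{d-k}(L^{[d]})^\vee\otimes L_{(d)} .\]
By \eqref{eq:uniform}, its pushforward is $q_*^{\sgn}(\Lambda^{d-k}C_L^\vee\otimes L^{\boxtimes d})$. Since $\det C_L=L^{\boxtimes d}\otimes\sgn$, this equals $q_*^{\triv}\Lambda^kC_L$, which is the first assertion of (2).

The bundle $\Lambda^kC_L\otimes M^{\boxtimes d}$ is induced from the $(\mathfrak S_k\times\mathfrak S_{d-k})$-equivariant bundle
\[\big((L\otimes M)^{\boxtimes k}\otimes\sgn\big)\boxtimes M^{\boxtimes(d-k)} .\]
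By Frobenius reciprocity and the K\"unneth formula, its invariant cohomology is
\[\Lambda^kH^*(L\otimes M)\otimes\Sym^{d-k}H^*(M).\]
Together with $C_L^\vee=C_{L^{-1}}$, this gives the cohomology in (1) and (2). Taking Euler characteristics and summing over $k$ and $d$ gives \eqref{eq:even} and \eqref{eq:odd}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classical}]
For (1), let $W$ be an equivariant resolution of the component of $\widetilde H\times_{X^{(d)}}X^d$ that dominates $X^d$. The projection $g:W\to\widetilde H$ factors through a proper birational morphism $W/\Sd\to\widetilde H$. Quotient singularities are rational, so $(Rg_*\oo_W)^{\triv}=\oo_{\widetilde H}$. Now apply Corollary~\ref{cor:alpha} with $I=W$, and take cohomology as above.

For (2), take $I=I_d$. Invariants of a finite group commute with base change and preserve surjections in characteristic zero. So $(\rho_*\oo_{I_d})^{\triv}$ is a reduced quotient of $\oo_{\Hilb^d(X)}$ with full support, and it equals $\oo_{\Hilb^d(X)_\red}$. By construction, the isomorphism $q_*^{\triv}\alpha_k$ factors through
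\[R\pi_*\big(\oo_{\Hilb^d(X)_\red}\otimes\Lambda^k(L^{[d]})^\vee\big).\]
This gives the splitting. The last assertion follows from Proposition~\ref{prop:properties}(1).
\end{proof}

\begin{exmp}
Let $X=\A^n$, $L=\oo_X$ and $R=\C[z_1,\dots,z_n]$. The complexes in Theorem~\ref{thm:main} have cohomology only in degree zero, where it is $\Lambda^kR\otimes\Sym^{d-k}R$. The isomorphisms are natural, hence equivariant for the torus $(\C^*)^n$. If $z_i$ has character $t_i$, then the generating series of the characters, weighted by $(-y)^kQ^d$, is
\[\exp\Big(\sum_{j\geq1}\frac{Q^j}{j}\,\frac{1-y^j}{(1-t_1^j)\cdots(1-t_n^j)}\Big).\]
\end{exmp}

\begin{remark}
Let $X$ be projective of even dimension. Serre duality turns Theorem~\ref{thm:classical}(1) into
\[H^*\big(\widetilde H,\omega_{\widetilde H}\otimes\Lambda^kL^{[d]}\otimes M_{(d)}\big)\cong\Lambda^kH^*(\omega_X\otimes L\otimes M)\otimes\Sym^{d-k}H^*(\omega_X\otimes M).\]
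For a surface we may take $\widetilde H=\Hilb^d(X)$, whose canonical bundle is $(\omega_X)_{(d)}$. We recover Scala's formula \cite{Scala} without using the McKay correspondence.
\end{remark}

\section{The Du Bois complex in odd dimension}\label{sec:parity}

In this section $X$ is projective of odd dimension $n\geq3$. The generator $\theta$ of \eqref{eq:theta} is now invariant. We show that it acquires a pole of order at least two, and that this pole changes an Euler characteristic.

\subsection{The first number of points with a higher order pole}
Let $J_d\subset\oo_{X^d}$ be the ideal generated locally by the determinants $\det(g_a(x_i))$. For a prime divisor $E$ on a smooth birational model $W$ over $X^d$, put
\[a(E)=\ord_EK_{W/X^d}-\ord_EJ_d .\]
By definition, the pair $(X^d,J_d)$ is log canonical at a point if $a(E)\geq-1$ for every $E$ whose centre contains that point.

\begin{lemma}\label{lem:minimal}
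There is an integer $d\leq\delta_n$ such that the locus where $(X^d,J_d)$ is not log canonical is nonempty and contained in the small diagonal.
\end{lemma}

\begin{proof}
Let $E$ be the exceptional divisor of the blow-up of the small diagonal, so that $\ord_EK_{W/X^d}=n(d-1)-1$. At a point $(x,\dots,x)$, the Taylor series of $\det(g_a(x_i))$ is a sum of determinants formed from $d$ distinct monomials in local coordinates at $x$. Hence $\ord_EJ_d\geq m_n(d)$, and $a(E)<-1$ when $d=\delta_n$.

Let $d$ be the least integer for which $(X^d,J_d)$ is not log canonical. Consider a point outside the small diagonal. After reordering, it consists of two nonempty groups of $d'$ and $d''$ points with disjoint supports. We can prescribe the jets of a function on the two groups independently, to any order. Choosing $d'$ functions that vanish to high order on the second group and $d''$ functions that vanish to high order on the first, we get
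\[J_{d'}J_{d''}\subset J_d+\mathfrak m^N\qquad\text{for all }N\]
in the local ring at this point. So $J_{d'}J_{d''}\subset J_d$ there.

By minimality, $(X^{d'},J_{d'})$ and $(X^{d''},J_{d''})$ are log canonical. The product of their log resolutions shows that $(X^d,J_{d'}J_{d''})$ is log canonical. Hence $(X^d,J_d)$ is log canonical at the given point.
\end{proof}

\begin{set}\label{set:odd}
Fix $d$ as in Lemma~\ref{lem:minimal}. Assume that $B=H^0(X,L)$ satisfies Setup~\ref{set:B}, and that $B_x=H^0(L\otimes\mathfrak m_x^d)$ generates $L$ on $X\setminus\{x\}$ for every $x$. Both conditions hold for all high powers of an ample line bundle. Let $\Sigma\subset Y_d$ be the support of $\omega_{Y_d}/\omega'_{Y_d}$.
\end{set}

\begin{lemma}\label{lem:support}
The set $\Sigma$ is nonempty. Each of its irreducible components is stable under scaling in $B$, is not contained in $X^d\times\{0\}$, and maps generically finitely onto its image in $B$.
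\end{lemma}

\begin{proof}
By Lemma~\ref{lem:lci} and Proposition~\ref{prop:KS}, $\Sigma$ is the locus where $Y_d$ is not log canonical. Choose $W$ in Setup~\ref{set:model} to be a log resolution of $J_d$, and write $J_d\oo_W=\oo_W(-D)$. By \eqref{eq:det}, $D$ is the divisor of $\det\ev$. By \eqref{eq:adjunction}, the divisor $K_{Y_W/Y_d}$ is the pullback of $K_{W/X^d}-D$ to the vector bundle $Y_W$. It has simple normal crossings support. Consequently
\[\Sigma=\bigcup_{E\subset W,\ a(E)<-1}\Sigma_E,\qquad \Sigma_E=\mu(Y_W|_E),\]
where $E$ runs over prime divisors. This is a nonempty finite union of irreducible closed cones.

By the choice of $d$, every point of $\Sigma$ has the form $(x,\dots,x,f)$. Moreover $f$ is singular at $x$. Otherwise $Y\to B$ would be smooth at $(x,f)$, and $Y_d$ would be smooth at the given point.

A point of $\Sigma_E$ comes from a point of $E$ whose subscheme $Z$ is supported at $x$ and satisfies $f|_Z=0$. The ideal of $Z$ contains $\mathfrak m_x^d$. So $\Sigma_E$ contains $(x,\dots,x,f+f')$ for all $f'\in B_x$. By Bertini's theorem, for general $f'$ the section $f+f'$ is nonzero and its zero scheme is smooth away from $x$. The fibre of $\Sigma_E\to B$ over $f+f'$ is then a single point. This proves generic finiteness.
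\end{proof}

\subsection{The effect on Euler characteristics}

\begin{proof}[Proof of Theorem~\ref{thm:parity}]
We work in Setup~\ref{set:odd} with $I=I_d$. By \eqref{eq:invariants} and the K\"unneth computation in the proof of Theorem~\ref{thm:main}, the coefficients of $(-v)^kQ^d$ on the two sides differ by
\[c_k=\chi\big(X^{(d)},\operatorname{Cone}(q_*^{\triv}\alpha_k)\big).\]
We show that some $c_k$ is nonzero.

Let $\mathcal C$ be the cone of $q_*^{\triv}\beta$ on $X^{(d)}\times B$. By Lemma~\ref{lem:koszul} it is graded, and its derived restriction to $0\in B$ has graded Euler characteristic $\sum_k(-1)^kc_kt^k$. By Lemma~\ref{lem:dual}, its dual is a shift of the single sheaf
\[\mathcal D=q_*^{\triv}(\omega_{Y_d}/\omega'_{Y_d}).\]
Write $\mathcal D=\bigoplus_j\mathcal D_j$ for the grading, where each $\mathcal D_j$ is coherent on $X^{(d)}$. Consider the Laurent series $h(t)=\sum_j\chi(\mathcal D_j)t^j$. The Koszul resolution of $0\in B$ shows that the derived restriction of $\mathcal D$ has graded Euler characteristic $(1-t)^bh(t)$. This restriction commutes with duality, up to a shift and a twist by $\det B$. Serre duality therefore gives
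\begin{equation}\label{eq:defect}
\sum_k(-1)^kc_k\,t^{-k}=\pm\, t^e(1-t)^b\,h(t)
\end{equation}
for some integer $e$. It remains to prove that $h\neq0$.

Since $n$ is odd, $\omega_{Y_d}$ has the invariant generator $\theta$ locally over $X^{(d)}$. So the support of $\mathcal D$ is all of $q(\Sigma)$. Let $\widetilde{\mathcal D}$ be the associated sheaf on $X^{(d)}\times\operatorname{Proj}\Sym B^\vee$. By Lemma~\ref{lem:support} it is nonzero, and every component of its support maps generically finitely to the projective space. Thus $\oo(1)$ has positive top self-intersection on each component, and the polynomial $j\mapsto\chi(\widetilde{\mathcal D}(j))$ has positive leading coefficient. For large $j$ it equals $\chi(\mathcal D_j)$. Hence $h\neq0$, and \eqref{eq:defect} shows that some $c_k$ is nonzero.
\end{proof}

\begin{exmp}
In three variables there are $1,3,6,10,15$ monomials of degrees $0,1,2,3,4$. For $d\leq20$ we have $m_3(d)\leq3(d-1)$, and for $20\leq d\leq35$ we have $m_3(d)=45+4(d-20)$. The inequality $m_3(d)>3(d-1)$ first holds at $d=33$. So on every smooth projective threefold, with $L$ sufficiently positive, the formula \eqref{eq:even} fails for $\DB_{\Hilb^d(X)}$ for some $d\leq 33$. The formula \eqref{eq:odd} for $\ovir$ holds for every $d$.
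\end{exmp}

\end{document}
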